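\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CD}{{\sf CD}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathscr L}
\newcommand{\RR}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\sfd}{{\sf d}}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\gopt}{{\rm OptGeo}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sn}{sn}

\title{The local-to-global property for $CD(K,N)$ spaces\\ holds exactly when $N\le2$}
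\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the parameters for which the curvature-dimension condition has the local-to-global property when geodesics are allowed to branch. If $N\le2$, a complete geodesic metric measure space satisfying $\CD(K,N)$ locally, or only $\CD^*(K,N)$ locally, satisfies $\CD(K,N)$. If $N>2$ and $K\in\R$, there is a weighted domain in $(\R^2,\|\cdot\|_\infty)$ that satisfies $\CD(K,N)$ locally and fails $\CD(K',\infty)$ for every $K'$. Each given $K'$ is already ruled out by a compact example.
\end{abstract}

\tableofcontents

\section{Introduction}

The condition $\CD(K,N)$ of Lott, Sturm and Villani \cite{LV,S1,S2} expresses a lower bound $K$ for the Ricci curvature and an upper bound $N$ for the dimension through the behaviour of entropies along optimal transports. It is a basic question whether the condition can be checked on small balls.

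For non branching spaces it can. This is due to Sturm \cite{S1} for $\CD(K,\infty)$, to Villani \cite{V} for $\CD(0,N)$, and to Bacher and Sturm \cite{BS} for the reduced condition $\CD^*(K,N)$. Cavalletti and Milman \cite{CM} proved it for $\CD(K,N)$ in essentially non branching spaces of finite measure, and Li \cite{Li} removed the finiteness assumption. In the other direction, Rajala \cite{R} found subsets of $(\R^2,\|\cdot\|_\infty)$ that satisfy $\CD(0,4)$ locally and violate any prescribed global bound. His examples leave open the cases $N<4$ and $K>0$, and we know of no later result on these cases that allows branching. We settle both.

\begin{theorem}\label{thm:main}
Let $K\in\R$ and $N\in(1,\infty]$. In the class of complete geodesic metric measure spaces with fully supported measure, $\CD(K,N)$ has the local-to-global property if and only if $N\le2$. For finite $N$ the same holds for $\CD^*(K,N)$.
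\end{theorem}

The positive half holds in a stronger form.

\begin{theorem}\label{thm:pos}
Let $K\in\R$ and $N\in(1,2]$. If $(X,\sfd,\mm)$ satisfies $\CD^*(K,N)$ locally, then it satisfies $\CD(K,N)$. If $N<2$, then $X$ is moreover a point, a circle or a closed (possibly unbounded) interval.
\end{theorem}

The main case is $N=2$. Here branching does occur, since $(\R^2,\|\cdot\|_\infty,\LL_2)$ is a $\CD(0,2)$ space. The negative half comes from the following spaces.

\begin{example}\label{ex}
Let $K\in\R$ and $N\in(2,\infty)$. For $\epsilon>0$ and $R\in(0,\infty]$ put
\[
f(x)=\epsilon e^{-x}(2+\cos e^x),\qquad X_R=\{(x,y)\in\R^2:0\le x\le R,\ |y|\le f(x)\}.
\]
Equip $X_R$ with the $l^\infty$-distance and the measure $e^{-c(y/f(x))^2}\LL_2$, where $c=(N-2)/8$. If $\epsilon$ is small, then each $X_R$ is geodesic and satisfies $\CD(K,N)$ locally. Given $K'\in\R$, the compact space $X_R$ fails $\CD(K',\infty)$ when $R<\infty$ is large. The space $X_\infty$ fails $\CD(K',\infty)$ for all $K'$.

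If $c=0$ and $\epsilon\le\frac18$, the same domains satisfy $\CD(0,N)$ locally for all $N>2$, and the global conditions fail in the same way.
\end{example}

In particular the Bonnet--Myers theorem is false under the local condition when $N>2$.

Let us explain the threshold. A large transport can be cut into small ones whose midpoints do not overlap, but the two ends of a piece will then have different sizes. In the directions transversal to the transport, $\CD(0,N)$ bounds the size of the set of midpoints from below by the mean of order $1/(N-1)$ of the sizes of the ends. When $N>2$, something is lost in summing these bounds over the pieces, and the example exploits the loss. When $N=2$ the mean is arithmetic and nothing is lost.

Several ingredients come from earlier work. Non convex domains with the $l^\infty$-norm, bent horizontal geodesics and the triangular Jacobian equation are from \cite{R}. Gaussian weights in the variable $y/f(x)$ were used by Magnabosco \cite{M1,M2} to build highly branching $\CD$ spaces. Selecting a plan by a second minimization follows \cite{AKP,R}. In the proof of Theorem \ref{thm:pos}, the separation of the direction of transport, the use of level sets of an intermediate Kantorovich potential, and the inequality of Lemma \ref{lma:ric} go back to Cavalletti and Sturm \cite{CS}, Cavalletti \cite{C}, and Cavalletti and Milman \cite{CM}. Those papers argue along individual geodesics, which is not possible here. We use instead a linear inequality for sets and two devices modelled on combinatorial optimization: a decomposition by densities (compare \cite{F}) and a greedy selection.

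\section{Preliminaries}

Throughout, $(X,\sfd)$ is complete, separable and geodesic, and $\mm$ is a locally finite Borel measure with $\supp\mm=X$.

\subsection{Optimal mass transportation}

Geodesics have constant speed and are defined on $[0,1]$. The length of $\gamma$ is $\ell=\ell(\gamma)$, and $\e_t(\gamma)=\gamma_t$. The set $\gopt(\mu_0,\mu_1)$ consists of the probability measures $\ppi$ on geodesics for which $(\e_0,\e_1)_\sharp\ppi$ is an optimal coupling of $\mu_0$ and $\mu_1$ for the cost $\sfd^2$. We write $\mu_t=(\e_t)_\sharp\ppi=\rho_t\mm+\mu_t^\perp$ with $\mu_t^\perp\perp\mm$.

We use cyclical monotonicity and Kantorovich duality for lower semicontinuous costs \cite[Theorem 5.10]{V}. We also need the following result of Kellerer \cite{K}; see also \cite[Proposition 2.1]{BGMS}.

\begin{theorem}\label{thm:kel}
Let $\mu,\nu$ be probability measures on Polish spaces $Y,Y'$. If a Borel set $D\subset Y\times Y'$ is null for every coupling of $\mu$ and $\nu$, then $D\subset(M\times Y')\cup(Y\times M')$ for some sets with $\mu(M)=\nu(M')=0$.
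\end{theorem}

\subsection{Ricci curvature lower bounds}

Let $\sn_k$ solve $g''+kg=0$ with $g(0)=0$ and $g'(0)=1$. Define
\[
\sigma_{K,N}^{(t)}(\ell)=\frac{\sn_{K\ell^2/N}(t)}{\sn_{K\ell^2/N}(1)}\quad(+\infty\text{ if }K\ell^2\ge N\pi^2),\qquad
\tau_{K,N}^{(t)}(\ell)=t^{\frac1N}\sigma_{K,N-1}^{(t)}(\ell)^{1-\frac1N}.
\]
For a finite measure $\mu=\rho\mm+\mu^\perp$ put $\RR_N(\mu)=\int\rho^{1-1/N}\d\mm$. The space satisfies $\CD(K,N)$ if for all boundedly supported probability measures $\mu_0,\mu_1$ there is $\ppi\in\gopt(\mu_0,\mu_1)$ with
\begin{equation}\label{eq:CD}
\RR_{N'}(\mu_t)\ge\int\tau_{K,N'}^{(1-t)}(\ell)\rho_0(\gamma_0)^{-\frac1{N'}}+\tau_{K,N'}^{(t)}(\ell)\rho_1(\gamma_1)^{-\frac1{N'}}\,\d\ppi(\gamma)
\end{equation}
for all $t\in(0,1)$ and $N'\ge N$. The singular parts contribute nothing to the right side. Replacing $\tau$ by $\sigma$ gives $\CD^*(K,N)$. The condition $\CD(K,\infty)$ asks for $K$-convexity of ${\rm Ent}(\mu)=\int\rho\log\rho\,\d\mm$ along some $W_2$-geodesic. We have $\CD(K,N)\Rightarrow\CD^*(K,N)\Rightarrow\CD(K,\infty)$. A condition holds \emph{locally} if every point has a neighbourhood such that it holds for all $\mu_0,\mu_1$ supported there.

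Suppose that $\CD^*(K,N)$ holds locally. Taking $\mu_1=\delta_x$ gives $\mm(B(x,r))\ge c\,r^N$ for small $r$, locally uniformly in $x$. Hence $X$ has Hausdorff dimension at most $N$ and is locally compact. By the Hopf--Rinow theorem it is proper.

\subsection{Estimating the entropy}\label{sec:facts}

We record four standard facts. All measures live on a fixed compact set.

\begin{itemize}
\item[(a)] $\RR_N$ is weakly upper semicontinuous. If $\mu$ is concentrated on $Z$, then $\RR_2(\mu)^2\le\mu(X)\mm(Z)$.
\item[(b)] Let $z$ be a random point with law $\mu$ and $J\ge0$ a random variable with $\E[J;z\in A]\le\mm(A)$ for all Borel sets $A$. Then $\E[J\,|\,z]\le1/\rho(z)$, so $\RR_N(\mu)\ge\E J^{1/N}$ by Jensen's inequality.
\item[(c)] Suppose that $\ppi_n\to\ppi$ weakly, $t_n\to t$, and $(\e_{t_n})_\sharp\ppi_n=\rho^n\mm$ with $\rho^n\to\rho$ in $L^1$. Then $\int g\,\rho^n(\gamma_{t_n})^{-1/N}\d\ppi_n\to\int g\,\rho(\gamma_t)^{-1/N}\d\ppi$ for continuous $g$. To see this, approximate $\rho^{-1/N}$ in $L^1(\rho\mm)$ by continuous functions.
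\item[(d)] For $N'\ge N$ we have $t^{1-N/N'}(\tau_{K,N}^{(t)})^{N/N'}\ge\tau_{K,N'}^{(t)}$ by \cite[Lemma 1.2]{S2}. By concavity, an inequality
\begin{equation}\label{eq:J}
J_t^{1/N}\ge\tau_{K,N}^{(1-t)}(\ell)J_0^{1/N}+\tau_{K,N}^{(t)}(\ell)J_1^{1/N}
\end{equation}
therefore implies the same inequality with $N'$ in place of $N$.
\end{itemize}

As usual, it is enough to verify \eqref{eq:CD} for absolutely continuous $\mu_0,\mu_1$. One approximates the singular parts by absolutely continuous measures carried by sets of vanishing measure, and passes to the limit.

\section{Details of the example}

In this section $\|\cdot\|$ is the $l^\infty$-norm and $|\cdot|$ the Euclidean norm.

\subsection{Definition of the domain}

\begin{proposition}\label{prop:local}
Let $K\in\R$ and $N\in(2,\infty)$. Let $f>0$ be smooth near a nondegenerate closed interval $I$, with $|f'|\le\frac12$. Let $V$ be smooth near $X=\{(x,y):x\in I,\ |y|\le f(x)\}$, and suppose that on $X$
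\begin{equation}\label{eq:Q}
Q(v):=\nabla^2V(v,v)-\frac2{N-2}(\nabla V\cdot v)^2\ge K\|v\|^2\qquad\text{whenever }|v_2|\ge\tfrac12|v_1|.
\end{equation}
Then $(X,\|\cdot\|,e^{-V}\LL_2)$ is geodesic and satisfies $\CD(K,N)$ locally.
\end{proposition}

The space is geodesic because the vertical projection of $I\times\R$ onto $X$ is $1$-Lipschitz. The rest of the proof takes the next three subsections.

Let us first check that the proposition applies to Example \ref{ex}. If $c=0$ and $K=0$, then \eqref{eq:Q} is trivial. Otherwise $V=cu^2$ with $u=y/f(x)\in[-1,1]$. We have $f\le3\epsilon$, $|f'|\le4\epsilon$ and $|ff''|\le15\epsilon^2$. For $v$ as in \eqref{eq:Q}, the first two derivatives of $u$ in the direction $v$ are
\[
u'=(1+O(\epsilon))v_2/f,\qquad u''=O(\epsilon)v_2^2/f^2.
\]
Since $8c=N-2$, for small $\epsilon$ we get
\[
Q(v)\ge cu'^2+2cuu''\ge\frac{cv_2^2}{2f^2}\ge\frac{c\|v\|^2}{72\epsilon^2}\ge K\|v\|^2.
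\]

\subsection{Selecting the geodesics}

Fix $z_*=(x_*,y_*)\in X$ and put $S=y_*f/f(x_*)$. Let $\chi\colon\R\to[0,1]$ be the square of a smooth function, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$. Then $\chi'^2\le C\chi$. Let $\Lambda$ be a large constant, to be fixed below. Choose a smooth compactly supported function $b$ and an open square $U$ centred at $z_*$ such that
\[
b(x,y)=S''(x)-\Lambda(y-S(x))\quad\text{and}\quad|b|\le|S''(x_*)|+1\qquad\text{on }U.
\]
We take $U$ so small that it meets the graphs of $\pm f$ at most along the graph of $S$. Consider the equation
\begin{equation}\label{eq:ode}
y''=\chi(y')\,b(x,y).
\end{equation}
Lines with slope of absolute value at least $1$ are solutions. So is $S$, inside $U$.

The linearization $j''=\chi b_yj+\chi'bj'$ has uniformly bounded coefficients. Hence its nontrivial solutions vanish at most once on any sufficiently short interval. If $x_0\ne x_1$ are close, the map $y'(x_0)\mapsto y(x_1)$, with $y(x_0)$ fixed, is therefore a diffeomorphism of $\R$. We conclude:
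\begin{itemize}
\item There is a unique solution with $y(x_0)=y_0$ and $y(x_1)=y_1$, and it depends smoothly on these data.
\item Between $x_0$ and $x_1$, its derivatives with respect to $y_0$ and $y_1$ are positive.
\item If $|y_1-y_0|<|x_1-x_0|$, then $|y'|<1$ everywhere.
\end{itemize}

Let $z_i=(x_i,y_i)$ be points of $X$ in a small ball around $z_*$, and let
\[
H=\{(z_0,z_1):|y_1-y_0|<|x_1-x_0|\}.
\]
For $(z_0,z_1)\in H$ we select the graph of the above solution, parametrized so that $x$ is affine. This is a geodesic. It stays in $U$, and by comparison with the solution $S$ it stays in $X$. For the other pairs we select the straight segment, which lies in $X$ because $|f'|<1$. We write $z_t$ for the selected geodesic.

\begin{lemma}\label{lma:jac}
Let $\Lambda$ be large and the ball small. Let $j$ be a positive solution of the linearized equation if $(z_0,z_1)\in H$, and a positive affine function otherwise. Let $j_t$ be its value at $z_t$, and let $L_t$ be positive and affine in $t$. Then $J_t=L_tj_te^{-V(z_t)}$ satisfies \eqref{eq:J}.
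\end{lemma}

\begin{proof}
Put $h=je^{-V}$. By Sturm comparison and H\"older's inequality it suffices to show that, in the arclength parameter,
\[
D:=(\log h)''+\frac{((\log h)')^2}{N-1}\le-K.
\]
Let $v$ be the unit tangent vector and $\zeta=j'/j$. Since $N-1=\frac N2+\frac{N-2}2$,
\[
\frac{(\zeta-\nabla V\cdot v)^2}{N-1}\le\frac2N\zeta^2+\frac2{N-2}(\nabla V\cdot v)^2.
\]
On the straight segments this gives $D\le-Q(v)\le-K$. On the other curves we use $x$ as the parameter, so that $v=(1,y')$, and obtain
\begin{align*}
D&\le-\Lambda\chi+\chi'b\zeta-\frac{N-2}N\zeta^2-V_yb\chi-Q(v)\\
&\le-\Lambda\chi+\frac{Nb^2\chi'^2}{4(N-2)}+|V_yb|\chi-Q(v)\le(C_1-\Lambda)\chi-Q(v).
\end{align*}
Here $C_1$ and $C_2=\sup_U\sup_{\|v\|=1}|Q(v)|$ can be bounded independently of $\Lambda$. Take $\Lambda\ge C_1+C_2+|K|$. If $|y'|\ge\frac12$, then $D\le-K$ by \eqref{eq:Q}. If $|y'|<\frac12$, then $\chi=1$ and again $D\le-K$.
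\end{proof}

\subsection{Selecting an optimal plan}

Let $\mu_0,\mu_1$ be absolutely continuous probability measures supported in the small ball, with Lebesgue densities $\tilde\rho_i=\rho_ie^{-V}$. Put
\[
L_t(z_0,z_1)=(1-t)\tilde\rho_0(z_0)^{-1/2}+t\tilde\rho_1(z_1)^{-1/2}.
\]

\begin{lemma}\label{lma:plan}
There is an optimal coupling $\omega$ of $\mu_0$ and $\mu_1$ with the following properties.
\begin{itemize}
\item[(i)] The image of $L_t^2\,\omega$ under $(z_0,z_1)\mapsto(1-t)z_0+tz_1$ is at most $\LL_2$.
\item[(ii)] It is concentrated on a cyclically monotone Borel set $\Gamma$ in which any two pairs with the same $(x_0,x_1)$ satisfy $(y_0-y_0')(y_1-y_1')\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\omega_n$ be optimal for the cost $\|z_1-z_0\|^2+\frac1n|z_1-z_0|^2$, which is the square of a strictly convex norm. A normed plane satisfies $\CD(0,2)$ by the theorem of Cordero-Erausquin, Sturm and Villani (see the last chapter of \cite{V}). In the non branching case the inequality holds pointwise \cite[Proposition 4.2]{S2}: the Lebesgue density of the interpolated measure is at most $L_t^{-2}$ along almost every segment. Thus $\omega_n$ satisfies (i). The marginals are fixed, so by Lusin's theorem a weak limit point $\omega$ also satisfies (i).

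The coupling $\omega$ is optimal for $\|\cdot\|^2$, and among such couplings it minimizes $\int|z_1-z_0|^2$. Disintegrate it with respect to $(x_0,x_1)$ and rearrange each conditional coupling of $y_0,y_1$ monotonically. This keeps the marginals. It does not increase the first cost, which is convex in $y_1-y_0$. It strictly decreases the second cost unless almost all conditional couplings were already monotone. This gives (ii).
\end{proof}

\begin{lemma}\label{lma:inj}
The selected geodesics of a pair in $\Gamma\cap H$ and of a different pair in $\Gamma$ do not meet at any time $t\in(0,1)$.
\end{lemma}

\begin{proof}
Suppose that $(z_0,z_1)\in\Gamma\cap H$, $(z_0',z_1')\in\Gamma$ and $z_t=z_t'$. By cyclical monotonicity and the triangle inequality, the two geodesics have the same length $\ell$, and $\|z_1'-z_0\|=\|z_1-z_0'\|=\ell$. Since $|y_t-y_0|<t\ell$, we have $|y_1'-y_0|<\ell$. Hence $|x_1'-x_0|=\ell$, which forces $x_1'=x_1$. Likewise $x_0'=x_0$. Both geodesics are thus solutions of \eqref{eq:ode} over the same interval. Their boundary values are ordered by Lemma \ref{lma:plan}(ii), and solutions increase strictly in both boundary values. So the two pairs coincide.
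\end{proof}

\subsection{Verifying the local condition}

Let $\ppi$ be the lift of $\omega$ to the selected geodesics. We split $\Gamma$ into countably many pieces. On each we define $J_t$ satisfying \eqref{eq:J}, with $J_i\ge1/\rho_i(z_i)$ for $i=0,1$, such that the image of $J_t\omega$ under $z_t$ is at most $\mm=e^{-V}\LL_2$. By Lemma \ref{lma:inj} the images of the pieces are disjoint. Then \eqref{eq:CD} follows from (b) and (d) of Section \ref{sec:facts}.

On $\Gamma\setminus H$ take $J_t=L_t^2e^{-V(z_t)}$, and use Lemmas \ref{lma:jac} and \ref{lma:plan}(i).

The open set $H$ is a countable union of product sets. Split $\Gamma\cap H$ into disjoint Borel pieces, each contained in one of them. Consider a piece of mass $M>0$. On it, cyclical monotonicity reads $(x_0-x_0')(x_1-x_1')\ge0$. Together with Lemma \ref{lma:plan}(ii), this shows that the normalized piece is the law of
\[
\big((X_0(\alpha),Y_0(\alpha,\beta)),\ (X_1(\alpha),Y_1(\alpha,\beta))\big)
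\]
for $(\alpha,\beta)$ uniform on $(0,1)^2$. Here $X_i$ is the quantile function of $x_i$, and $Y_i(\alpha,\cdot)$ is the conditional quantile function of $y_i$ given $x_i=X_i(\alpha)$.

Write $z_t=(X_t(\alpha),Y_t(\alpha,\beta))$ and
\[
J_t=M^{-1}X_t'\,\partial_\beta Y_t\,e^{-V(z_t)}.
\]
The derivative of a quantile function is the reciprocal of the density almost everywhere. So $1/J_i$ is the $\mm$-density of the $i$th marginal of the piece, which is at most $\rho_i(z_i)$. The factor $X_t'$ is affine in $t$, and $\partial_\beta Y_t$ is a positive solution of the linearized equation. Thus Lemma \ref{lma:jac} gives \eqref{eq:J}. Finally, $F_\sharp(F'\LL_1)\le\LL_1$ for every increasing function $F$. Applying this to $Y_t(\alpha,\cdot)$ and then to $X_t$, we see that the image of $J_t\omega$ is at most $\mm$. This proves Proposition \ref{prop:local}.\qed

\subsection{Failure of the global condition}

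In Example \ref{ex} the projection of $\mm$ to the $x$-axis is $C_0f(x)\,\d x$ for a constant $C_0$. Let $A\subset(0,R)$ be a compact interval and let $\delta>0$ be small. Let $\mu_0$ and $\mu_1$ have uniform $x$-marginals on $A-\delta$ and $A+\delta$, and the same conditional measures on vertical lines as $\mm$.

The map $(x,uf(x))\mapsto(x+2\delta,uf(x+2\delta))$ sends $\mu_0$ to $\mu_1$ and moves every point by $2\delta$. Comparing with the $x$-marginals, we see that $W_2(\mu_0,\mu_1)=2\delta$ and that every optimal coupling translates $x$ by $2\delta$. Hence every midpoint has uniform $x$-marginal on $A$. By Jensen's inequality its entropy is at least $-|A|^{-1}\int_A\log(C_0|A|f)$. The corresponding formulas for $\mu_0$ and $\mu_1$ are equalities. So $\CD(K',\infty)$ implies
\[
\frac1{|A|}\int_A\Big(\frac{\log f(x-\delta)+\log f(x+\delta)}2-\log f(x)\Big)\d x\le-\frac{K'}2\delta^2,
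\]
and therefore $(\log f)''\le-K'$ on $(0,R)$. But $(\log f)''(x)=e^{2x}$ whenever $e^x$ is an odd multiple of $\pi$. This proves all the claims of Example \ref{ex}, and with them the negative half of Theorem \ref{thm:main}.

\section{Globalization for $N\le2$}

Until Section \ref{sec:low} we assume that $X$ satisfies $\CD^*(K,2)$ locally, and we write $\RR=\RR_2$. We fix absolutely continuous, compactly supported probability measures $\mu_0,\mu_1$.

We first prove a linear inequality for weighted measures of small sets. We then extend it to large sets and long times, and finally turn it into an estimate for densities.

\subsection{Preliminary reductions and definitions}

Take continuous Kantorovich potentials $\varphi_0$ on $\supp\mu_0$ and $\varphi_1$ on $\supp\mu_1$, with $\varphi_1(y)-\varphi_0(x)\le\sfd(x,y)^2/2$. Let $G$ be the compact set of geodesics whose endpoints give equality. A measure on geodesics with marginals $\mu_0,\mu_1$ is optimal exactly when it is concentrated on $G$. For $0<r<1$ put
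\[
\varphi_r(x)=\min_{x_0\in\supp\mu_0}\Big(\varphi_0(x_0)+\frac{\sfd(x_0,x)^2}{2r}\Big).
\]
For $0\le r<r'\le1$ we have, wherever the terms are defined,
\begin{equation}\label{eq:HL}
\varphi_{r'}(y)-\varphi_r(x)\le\frac{\sfd(x,y)^2}{2(r'-r)},
\end{equation}
with equality for $x=\gamma_r$, $y=\gamma_{r'}$ and $\gamma\in G$.

A curve from $\supp\mu_0$ to $\supp\mu_1$ made of geodesic pieces that give equality in \eqref{eq:HL} has minimal action, and so belongs to $G$. This has two consequences.
\begin{itemize}
\item If $\gamma,\eta\in G$ and $\gamma_r=\eta_r$ with $0<r<1$, then $\gamma$ on $[0,r]$ followed by $\eta$ on $[r,1]$ belongs to $G$. We call this \emph{switching}. In particular $\ell(\gamma)$ is a function $\ell(\gamma_r,r)$.
\item Given a measure on $G$, we may replace its part on $[p,q]$ by any optimal transport between its marginals at the times $p$ and $q$. The result is again concentrated on $G$.
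\end{itemize}

Choose $r_0>0$ with $|K|r_0^2<1$ such that the $\CD^*(K,2)$ inequality is available for any two measures concentrated on a common subset of $\bigcup_r\e_r(G)$ of diameter at most $r_0$.

\begin{lemma}\label{lma:cont}
For two such measures, not necessarily absolutely continuous, the densities along the geodesic given by $\CD^*(K,2)$ converge in $\mm$-measure to those of the endpoints as time tends to $0$ or $1$.
\end{lemma}

\begin{proof}
Denote the geodesic by $\nu_t=g_t^2\mm+\nu_t^\perp$ with $g_t\ge0$. The inequality gives $\liminf_{t\to0}\int g_t\,\d\mm\ge\int g_0\,\d\mm$. A weak $L^2$ limit point $g$ of $g_t$ satisfies $g^2\mm\le\nu_0$, so $g\le g_0$, and hence $g=g_0$. For continuous $\psi\ge0$ it follows that
\[
\limsup_{t\to0}\int\psi(g_t-g_0)^2\d\mm\le\int\psi\,\d\nu_0^\perp.
\]
We can make the right side small with $\psi=1$ outside a set of small $\mm$-measure. The other endpoint is symmetric.
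\end{proof}

For $x\in X$ the function $\psi_x(r)=\varphi_r(x)$ is locally semiconcave on $(0,1)$. Call $r$ \emph{regular for $x$} if it is a Lebesgue point of the measure $D^2\psi_x$, that is,
\[
|D^2\psi_x-\psi_x''(r)\LL_1|([r-\kappa,r+\kappa])=o(\kappa).
\]
By Fubini's theorem, almost every $r$ is regular for $\mm$-almost every $x$. Hence for almost every $s\in(0,1)$ this is true of all times in
\[
\T=(s+\mathbb Q)\cap(0,s].
\]
Fix such an $s$, a compact interval $I\subset(0,\infty)$, and a number $k<\pi^2$ with $k<K\ell^2$ for all $\ell\in I$. Write $\sn=\sn_k$ and $G_I=\{\gamma\in G:\ell(\gamma)\in I\}$. A \emph{plan} will mean a finite measure on $G_I$.

If $x=\gamma_r$ with $\gamma\in G_I$, then \eqref{eq:HL} gives
\begin{equation}\label{eq:touch}
\varphi_1(\gamma_1)-\frac{(1-r)^2\ell^2}{2(1-r')}\le\psi_x(r')\le\varphi_0(\gamma_0)+\frac{r^2\ell^2}{2r'},
\end{equation}
with equalities at $r'=r$. Thus $\psi_x'(r)=-\ell^2/2$. The function $\Phi_x(r')=\psi_x(r')-(s-r')\psi_x'(r')$, defined with right derivatives, satisfies
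\[
\Phi_x(r)=\varphi_s(\gamma_s).
\]
The two-sided bound \eqref{eq:touch} also shows that $\ell(x,\cdot)$ and $\Phi_x$ are Lipschitz on $\{r:x\in\e_r(G_I)\}$, away from $0$ and $1$ and uniformly in $x$.

If in addition $r\le s$ is regular for $x$, put
\[
\zeta_r(x)=-\psi_x''(r)/\ell^2,\qquad w_r(x)=1-(s-r)\zeta_r(x).
\]
By \eqref{eq:touch}, $-\frac1r\le\zeta_r\le\frac1{1-r}$. So $w_r$ is bounded above and below by positive constants, and $w_s=1$. Moreover $\Phi_x'(r)=-\ell^2w_r(x)$, and $r$ is a Lebesgue point of $D\Phi_x$. For $r\in\T$ define
\[
\nn_r=w_r\,\mm|_{\e_r(G_I)}.
\]

\begin{lemma}\label{lma:ric}
Let $\gamma\in G_I$, let $0<p<t\le s$ be regular for $\gamma_p$ and $\gamma_t$ respectively, and let $\theta=\frac{t-p}{s-p}$. Then
\[
\frac1{w_t(\gamma_t)}\ge\frac{1-\theta}{w_p(\gamma_p)}+\theta.
\]
\end{lemma}

\begin{proof}
Let $\Delta=t-p$ and $\alpha\in\R$. By \eqref{eq:HL},
\[
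\varphi_{t+\epsilon}(\gamma_t)\le\varphi_{p+\alpha\epsilon}(\gamma_p)+\frac{\Delta^2\ell^2}{2(\Delta+(1-\alpha)\epsilon)}.
\]
The terms of order $0$ and $1$ in $\epsilon$ agree. Those of order $2$ give $\zeta_t\ge\alpha^2\zeta_p-(1-\alpha)^2/\Delta$. With $\alpha=1/(1-\Delta\zeta_p)$ we get $\zeta_t\ge\zeta_p/(1-\Delta\zeta_p)$. Hence
\[
w_t\le\frac{w_p}{1-\Delta\zeta_p}=\frac{w_p}{1-\theta+\theta w_p}.\qedhere
\]
\end{proof}

Given times $p<t<q$ in $\T$, call $x$ and $y$ \emph{related} if $(x,y)=(\gamma_p,\gamma_q)$ for some $\gamma\in G_I$. Call Borel sets $A$ and $B$ \emph{linked} if every point of each is related to a point of the other. Put
\[
Z(A,B)=\{\gamma_t:\gamma\in G_I,\ \gamma_p\in A,\ \gamma_q\in B\}.
\]
This set is analytic, and it is compact if $A$ and $B$ are. Switching shows:
\begin{equation}\label{eq:switch}
\text{if }Z(A,B)\cap Z(A',B')\ne\emptyset,\text{ then a point of }A\text{ is related to a point of }B'.
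\end{equation}

\subsection{A linear inequality for small sets}

In this subsection $p=t-\delta$ and $q=t+\delta$. As $\delta\to0$,
\[
2\sigma_{K,2}^{(1/2)}(2\delta\ell)^2=\frac12+\frac{K\ell^2\delta^2}4+O(\delta^4),\qquad
\beta:=\frac{\sn(\delta)}{\sn(2\delta)}=\frac12+\frac{k\delta^2}4+O(\delta^4).
\]
We assume that $\delta$ is so small that the first quantity exceeds the second for all $\ell\in I$, and that $2\delta\max I\le r_0/20$.

\begin{lemma}\label{lma:slab}
Let $A,B$ be Borel sets with $\diam A\le r_0/2$. Let $\ppi$ be a plan of mass one with $\gamma_p\in A$ and $\gamma_q\in B$ almost surely, and put $E_r=\int\sqrt{\rho_rw_r}\,\d\mm$. Then
\[
\nn_t(Z(A,B))\ge\beta(E_p^2+E_q^2).
\]
\end{lemma}

\begin{proof}
By restriction and monotone convergence we may assume that $A$ and $B$ are compact. By Lemma \ref{lma:cont} we may change $\ppi$ on $[p,q]$ so that $\rho_r\to\rho_p$ in measure as $r\downarrow p$, and $\rho_r\to\rho_q$ as $r\uparrow q$.

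Fix $\lambda_p,\lambda_q>0$ and let $\kappa\downarrow0$. We shall apply the local condition to slabs whose thicknesses are proportional to $\lambda_p$ and $\lambda_q$. Give $\gamma\in G_I$ the label $(a,l)$, where $a=\varphi_s(\gamma_s)$ and $l$ is $\ell$ rounded down to a multiple of $\kappa^2$. For $\xi\in[0,1]$ define times $P=P(\ell,\xi)$ and $Q=Q(\ell,\xi)$ by
\[
(s-P)\ell=(s-p)l-\frac{\kappa\lambda_p\xi}l,\qquad
(s-Q)\ell=(s-q)(l+\kappa^2)+\frac{\kappa\lambda_q(1-\xi)}l.
\]
Then $p\le P<Q\le q$ for small $\kappa$, and
\begin{equation}\label{eq:PQ}
P=p+\frac{\kappa\lambda_p\xi}{\ell^2}+O(\kappa^2),\qquad Q=q-\frac{\kappa\lambda_q(1-\xi)}{\ell^2}+O(\kappa^2).
\end{equation}
Let $\hat\nu_p$ and $\hat\nu_q$ be the laws of $(\gamma_P,a)$ and $(\gamma_Q,a)$ under $\ppi\otimes\d\xi$. Let $\hat\RR$ be the functional $\RR$ on $X\times\R$ with the reference measure $\mm\otimes\LL_1$.

\emph{Step 1: the transport within one label.} Let $u=\dist(\cdot,\{\varphi_s=a\})$. If $\gamma\in G_I$ and $\varphi_s(\gamma_s)=a$, then \eqref{eq:HL} gives $u(\gamma_r)=(s-r)\ell$ for $r\le s$. Suppose that $\eta\in G_I$ has the same value $a$ and has length $\ell'$. We claim that, for $r,r'\le s$,
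\begin{equation}\label{eq:same}
\sfd(\gamma_r,\eta_{r'})=u(\gamma_r)-u(\eta_{r'})\quad\Longrightarrow\quad\ell=\ell'.
\end{equation}
Indeed, the path from $\gamma_0$ to $\eta_1$ through $\gamma_r$ and $\eta_{r'}$ has length $s\ell+(1-s)\ell'$. Therefore
\[
s\ell^2+(1-s)\ell'^2=2(\varphi_1(\eta_1)-\varphi_0(\gamma_0))\le\sfd(\gamma_0,\eta_1)^2\le(s\ell+(1-s)\ell')^2.
\]
This forces $\ell=\ell'$, and shows that the path belongs to $G_I$.

Write $\ppi$ as $\sum_l\int\ppi^{a,l}\d a$ plus a part on which the distribution of $a$ is singular. Here $\ppi^{a,l}$ is concentrated on the label $(a,l)$ and has mass $M^{a,l}$, with $\sum_l\int M^{a,l}\d a\le1$. Let $\nu_p^{a,l}$ and $\nu_q^{a,l}$ be the images of $\ppi^{a,l}\otimes\d\xi$ under $\gamma_P$ and $\gamma_Q$.

Within a label, $u(\gamma_P)$ and $u(\gamma_Q)$ are decreasing affine functions of $\xi$ alone, and their difference is $\sfd(\gamma_P,\gamma_Q)$. So the cost of the coupling $(\gamma_P,\gamma_Q)$ equals the optimal cost between the $u$-marginals on the real line. As $u$ is $1$-Lipschitz, this coupling is optimal. For the same reason, every optimal coupling of $\nu_p^{a,l}$ and $\nu_q^{a,l}$ joins points with the same $\xi$, and their distance is the difference of the values of $u$.

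By \eqref{eq:same} and its proof, every optimal geodesic between these measures is therefore the part on $[P,Q]$ of some $\tilde\gamma\in G_I$ with label $(a,l)$, $\tilde\gamma_p\in A$ and $\tilde\gamma_q\in B$. Let $Z^{a,l}$ be the set of all points $\tilde\gamma_{(P+Q)/2}$, for such $\tilde\gamma$ and $\xi\in[0,1]$. The optimal geodesics have length $2\delta\ell+O(\kappa)$. So for small $\kappa$ the local condition gives
\[
\big(M^{a,l}\mm(Z^{a,l})\big)^{1/2}\ge\sqrt{\beta/2}\,\big(\RR(\nu_p^{a,l})+\RR(\nu_q^{a,l})\big).
\]
We sum over the labels, using the Cauchy--Schwarz inequality on the left and the subadditivity of the square root on the right:
\begin{equation}\label{eq:sum}
\Big(\sum_l\int\mm(Z^{a,l})\,\d a\Big)^{1/2}\ge\sqrt{\beta/2}\,\big(\hat\RR(\hat\nu_p)+\hat\RR(\hat\nu_q)\big).
\end{equation}

\emph{Step 2: the left side.} By \eqref{eq:same}, the sets $Z^{a,l}$ with a fixed $a$ are disjoint. So the sum in \eqref{eq:sum} equals $\int\LL_1(F_z)\,\d\mm(z)$, where $F_z=\{a:z\in\bigcup_lZ^{a,l}\}$.

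Each $a\in F_z$ has the form $\Phi_z(r)$ with $z\in\e_r(G_I)$ and $r=(P+Q)/2=t+O(\kappa)$. Hence $\LL_1(F_z)=O(\kappa)$ uniformly in $z$. If $z$ is outside the compact set $Z(A,B)$, then $F_z$ is empty for small $\kappa$.

Let $z\in Z(A,B)$, and let $t$ be regular for $z$. By \eqref{eq:PQ}, the times $r$ lie in an interval of length $\kappa(\lambda_p+\lambda_q)/(2\ell(z,t)^2)+O(\kappa^2)$. Since $\Phi_z'(t)=-\ell(z,t)^2w_t(z)$, we get $\LL_1(F_z)\le\frac\kappa2(\lambda_p+\lambda_q)w_t(z)+o(\kappa)$. By Fatou's lemma,
\begin{equation}\label{eq:up}
\sum_l\int\mm(Z^{a,l})\,\d a\le\kappa\,\frac{\lambda_p+\lambda_q}2\,\nn_t(Z(A,B))+o(\kappa).
\end{equation}

\emph{Step 3: the right side.} Let $h(\ell,r)$ be the uniform probability density in $r$ on $[p,p+\kappa\lambda_p/\ell^2]$. Up to an error $O(\kappa)$ in total variation, the law of $(\gamma_P,P)$ is $h(\ell(x,r),r)\,\d\mu_r(x)\,\d r$. Recall that $\ell(x,\cdot)$ is Lipschitz, and that $\|(\rho_p-\rho_r)^+\|_{L^1}\to0$ as $r\downarrow p$. So, up to an error $o(1)$, this law dominates
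\[
h(\ell(x,p),r)\,\rho_p(x)\,\d\mm(x)\,\d r.
\]
The measure $\hat\nu_p$ is the image of the law of $(\gamma_P,P)$ under $(x,r)\mapsto(x,\Phi_x(r))$.

Let $p$ be regular for $x$. On an interval of length comparable to $\kappa$ starting at $p$, the difference between $\Phi_x$ and its affine approximation at $p$ has variation $o(\kappa)$. By the weak type maximal inequality, the difference is $o(1)$-Lipschitz outside a set of measure $o(\kappa)$. Hence the image of $h(\ell(x,p),r)\,\d r$ under $\Phi_x$ is $o(1)$-close in total variation to the uniform distribution $\upsilon_x$ on an interval of length $\kappa\lambda_pw_p(x)$.

By dominated convergence, $\hat\nu_p$ dominates $\rho_p(x)\,\d\upsilon_x(a)\,\d\mm(x)$ up to an error of mass $o(1)$. The latter measure lives on a set of measure $O(\kappa)$, so the error changes $\hat\RR$ by $o(\sqrt\kappa)$. Therefore
\[
\hat\RR(\hat\nu_p)\ge\sqrt{\kappa\lambda_p}\,E_p-o(\sqrt\kappa),
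\]
and the same holds at $q$.

Combining this with \eqref{eq:sum} and \eqref{eq:up}, we obtain
\[
(\lambda_p+\lambda_q)\,\nn_t(Z(A,B))\ge\beta\big(\sqrt{\lambda_p}E_p+\sqrt{\lambda_q}E_q\big)^2.
\]
It remains to let $(\lambda_p,\lambda_q)\to(E_p^2,E_q^2)$. If both numbers vanish there is nothing to prove.
\end{proof}

When $\rho_p$ is proportional to $w_p$ on $A$, we have $E_p^2=\nn_p(A)$. The next proof reduces to this situation.

\begin{lemma}\label{lma:small}
If $A$ and $B$ are linked and $\diam A\le r_0/2$, then $\nn_t(Z(A,B))\ge\beta(\nn_p(A)+\nn_q(B))$.
\end{lemma}

\begin{proof}
Consider the pairs $(f,g)\in L^2(\nn_p|_A)\times L^2(\nn_q|_B)$ such that $f\nn_p|_A$ and $g\nn_q|_B$ are the marginals of a plan at the times $p$ and $q$. They form a convex cone, which is closed because $G_I$ is compact. Let $(f,g)$ be the projection of $(1,1)$ onto this cone, and let $\ppi$ be a corresponding plan. Then
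\[
\int\big(2-f(\gamma_p)-g(\gamma_q)\big)\,\d\ppi'\le0
\]
for every plan $\ppi'$ with marginal densities in the cone, and equality holds for $\ppi$.

Any coupling of the normalized measures $\nn_p|_A$ and $\nn_q|_B$, restricted to the related pairs with $f(x)+g(y)<2$, lifts to such a plan $\ppi'$. So this restriction vanishes. By Theorem \ref{thm:kel} there is an $\mm$-null Borel set $M$ such that
\begin{equation}\label{eq:fg}
f(x)+g(y)\ge2\qquad\text{whenever }x\in A\setminus M\text{ and }y\in B\setminus M\text{ are related.}
\end{equation}
(If $A$ or $B$ is null, we include it in $M$.) Consequently $f(\gamma_p)+g(\gamma_q)=2$ for $\ppi$-almost every $\gamma$. Both terms are positive $\ppi$-almost everywhere. After enlarging $M$ we may thus assume that $0\le f,g<2$ outside $M$.

Given $\epsilon>0$, partition $(0,2)$ into countably many intervals $D$ on which the functions $r$ and $2-r$ vary by a factor of at most $1+\epsilon$. Put
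\[
A_D=\{2-f\in D\}\setminus M,\quad B_D=\{g\in D\}\setminus M,\quad A'=\{f=0\}\setminus M,\quad B'=\{g=0\}\setminus M.
\]
By \eqref{eq:fg}, no point of $A_D$ is related to a point of $B_{D'}$ if $D'$ lies to the left of $D$. Also, no point of $A'$ is related to a point of $B\setminus M$, and no point of $B'$ to a point of $A\setminus M$. By \eqref{eq:switch}, the sets $Z(A_D,B_D)$, $Z(A',B)$ and $Z(A,B')$ are therefore pairwise disjoint.

The restriction of $\ppi$ to $\{\gamma_p\in A_D\}$ has marginals $f\nn_p|_{A_D}$ and $g\nn_q|_{B_D}$. If it is nonzero, we normalize it and find
\[
E_p^2=\frac{\big(\int_{A_D}\sqrt f\,\d\nn_p\big)^2}{\int_{A_D}f\,\d\nn_p}\ge\frac{\nn_p(A_D)}{1+\epsilon},
\]
and likewise at $q$. So Lemma \ref{lma:slab} gives $\nn_t(Z(A_D,B_D))\ge\frac\beta{1+\epsilon}(\nn_p(A_D)+\nn_q(B_D))$.

Since $A$ and $B$ are linked, a measurable selection yields a plan with marginal $\nn_p|_{A'}$ at time $p$ and with $\gamma_q\in B$. Its marginal at time $q$ may be singular, which Lemma \ref{lma:slab} allows. Thus $\nn_t(Z(A',B))\ge\beta\nn_p(A')$, and in the same way $\nn_t(Z(A,B'))\ge\beta\nn_q(B')$. Add these inequalities and let $\epsilon\to0$.
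\end{proof}

\subsection{From small sets to all sets}

For arbitrary $p<t<q$ in $\T$ put
\begin{equation}\label{eq:ab}
\alpha=\frac{\sn(q-t)}{\sn(q-p)},\qquad\beta=\frac{\sn(t-p)}{\sn(q-p)}.
\end{equation}
These numbers are positive because $k<\pi^2$. Every solution of $g''+kg=0$ satisfies $g(t)=\alpha g(p)+\beta g(q)$.

\begin{proposition}\label{prop:lin}
If $A$ and $B$ are compact and linked, then $\nn_t(Z(A,B))\ge\alpha\nn_p(A)+\beta\nn_q(B)$.
\end{proposition}

\begin{proof}
First let $p=t-\delta$ and $q=t+\delta$, with $\delta$ as in the previous subsection. Write $A$ as a union of compact sets $C_1,\dots,C_n$ of diameter at most $r_0/4$. For $y\in B$ and $x\in A$ define
\[
j(y)=\min\{i:y\text{ is related to a point of }C_i\},\qquad j^*(x)=\max\{j(y):y\in B\text{ is related to }x\}.
\]
The sets $\{j\le i\}$ are compact and the sets $\{j^*>i\}$ are $\sigma$-compact. So $A_i=\{j^*=i\}$ and $B_i=\{j=i\}$ are Borel partitions of $A$ and $B$.

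The sets $A_i$ and $B_i$ are linked. Indeed, each $x\in A_i$ is related to a point of $B_i$ by definition. Each $y\in B_i$ is related to some $x\in C_i$, and then $i=j(y)\le j^*(x)\le i$. Next, $A_i$ lies within distance $r_0/10$ of $C_i$, so $\diam A_i\le r_0/2$. Finally, no point of $A_i$ is related to a point of $B_{i'}$ with $i'>i$, so the sets $Z(A_i,B_i)$ are disjoint by \eqref{eq:switch}. Summing Lemma \ref{lma:small} over $i$ proves the claim in this case.

In general, take an equally spaced grid in $\T$ from $p$ to $q$, containing $t$ and with a small step $\delta$. Let $\Gamma=\{\gamma\in G_I:\gamma_p\in A,\ \gamma_q\in B\}$ and $v(r)=\nn_r(\e_r(\Gamma))$. The compact sets $\e_{r-\delta}(\Gamma)$ and $\e_{r+\delta}(\Gamma)$ are linked for the times $r\pm\delta$. By switching twice, their set of midpoints is contained in $\e_r(\Gamma)$. Hence
\[
v(r)\ge\frac{\sn(\delta)}{\sn(2\delta)}\big(v(r-\delta)+v(r+\delta)\big).
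\]
Solutions of $g''+kg=0$ satisfy this relation with equality, and there is one that is positive on $[p,q]$. The discrete maximum principle gives $v(t)\ge\alpha v(p)+\beta v(q)$, which is the claim.
\end{proof}

\subsection{Selecting an optimal plan}

We keep $p<t<q$ and $\alpha,\beta$ as in \eqref{eq:ab}. Two plans are \emph{equivalent} if they have the same marginals at time $p$ and at time $q$.

\begin{proposition}\label{prop:sel}
Let $\ppi$ be a plan, and let $Y_p,Y_q\ge0$ be Borel functions with $Y_p\,(\e_p)_\sharp\ppi\le\nn_p$ and $Y_q\,(\e_q)_\sharp\ppi\le\nn_q$. Put $h(\gamma)=\alpha Y_p(\gamma_p)+\beta Y_q(\gamma_q)$. Then some plan $\ppi'$ equivalent to $\ppi$ satisfies $(\e_t)_\sharp(h\ppi')\le\nn_t$.
\end{proposition}

\begin{proof}
The hypothesis is inherited by equivalent plans and by restrictions. Note also that $\int h\,\d\ppi$ depends only on the equivalence class.

\emph{Step 1.} Let $F$ be a closed set such that every plan equivalent to $\ppi$ is concentrated on $\{\gamma_t\in F\}$. We claim that $\int h\,\d\ppi\le\nn_t(F)$.

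Consider the cost
\[
c(x,y)=\min\{-\dist(\gamma_t,F):\gamma\in G_I,\ \gamma_p=x,\ \gamma_q=y\},
\]
which is $+\infty$ for unrelated pairs. It is lower semicontinuous and bounded below, and the optimal cost between the two marginals is $0$. By duality, for each $\epsilon>0$ there are continuous functions $\theta_0,\theta_1$ with
\[
\theta_1(\gamma_q)-\theta_0(\gamma_p)\ge\dist(\gamma_t,F)\ \text{ on }G_I,\qquad\int\big(\theta_1(\gamma_q)-\theta_0(\gamma_p)\big)\,\d\ppi\le\epsilon^2.
\]
Partition $\R$ into intervals $D_i$ of length $\epsilon$. By averaging over translations of the partition, we can arrange that $\theta_0(\gamma_p)$ and $\theta_1(\gamma_q)$ lie in the same interval outside a set of $\ppi$-measure at most $\epsilon$. Choose compact sets $\Gamma_i\subset G_I$ on which both values lie in $D_i$, and whose union misses a mass of at most $2\epsilon$.

The sets $Z(\e_p(\Gamma_i),\e_q(\Gamma_i))$ lie in the $\epsilon$-neighbourhood $F_\epsilon$ of $F$. They are disjoint by \eqref{eq:switch}, since $\theta_0(x)\le\theta_1(y)$ for related points. By Proposition \ref{prop:lin},
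\[
\nn_t(F_\epsilon)\ge\sum_i\big(\alpha\nn_p(\e_p(\Gamma_i))+\beta\nn_q(\e_q(\Gamma_i))\big)\ge\int_{\bigcup_i\Gamma_i}h\,\d\ppi.
\]
The claim follows as $\epsilon\to0$.

\emph{Step 2.} Let $g\ge0$ be continuous and let $\epsilon>0$. We find a plan $\ppi'$ equivalent to $\ppi$ with
\begin{equation}\label{eq:greedy}
\int g(\gamma_t)h\,\d\ppi'\le\int(g+\epsilon)\,\d\nn_t.
\end{equation}
Put $\ppi_0=\ppi$. Given $\ppi_i$, let $\tilde\ppi_i$ minimize the mass of the open set $O_i=\{\gamma:g(\gamma_t)>i\epsilon\}$ among the plans equivalent to $\ppi_i$. Let $\ppi_{i+1}=\tilde\ppi_i|_{O_i}$. This plan is zero for large $i$.

By minimality, every plan equivalent to $\ppi_{i+1}$ is concentrated on $O_i$. So Step 1 gives $\int h\,\d\ppi_{i+1}\le\nn_t(\{g\ge i\epsilon\})$. The plan $\ppi'=\sum_i(\tilde\ppi_i-\ppi_{i+1})$ is equivalent to $\ppi$, and $g(\gamma_t)\le i\epsilon$ on its $i$th term. Summation by parts gives
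\[
\int g(\gamma_t)h\,\d\ppi'\le\sum_ii\epsilon\Big(\int h\,\d\ppi_i-\int h\,\d\ppi_{i+1}\Big)=\epsilon\sum_{i\ge0}\int h\,\d\ppi_{i+1}\le\epsilon\sum_{i\ge0}\nn_t(\{g\ge i\epsilon\}).
\]
This implies \eqref{eq:greedy}.

\emph{Step 3.} The plans equivalent to $\ppi$ form a weakly compact convex set. On it the map $\ppi'\mapsto(\e_t)_\sharp(h\ppi')$ is affine and continuous, since $Y_p$ and $Y_q$ can be approximated by continuous functions in $L^1$ of the fixed marginals. Suppose that its image misses the closed convex set of signed measures $\nu\le\nn_t$ on $\e_t(G_I)$. The Hahn--Banach theorem then gives a continuous function $g$, necessarily nonnegative, with $\inf_{\ppi'}\int g(\gamma_t)h\,\d\ppi'>\int g\,\d\nn_t$. This contradicts \eqref{eq:greedy}.
\end{proof}

\subsection{Verifying the global $\CD(K,2)$ condition}

The definition requires one plan for all times. We construct it by moving forward in time.

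\begin{proposition}\label{prop:grid}
Let $p=t_0<\dots<t_n=s$ be times in $\T$. Let $\ppi$ be a plan whose marginals at $p$ and $s$ are $\rho_p\mm$ and $\rho_s\mm$. There is a plan $\ppi'$ with the same two marginals such that, for $0<i<n$ and $N'\ge2$,
\begin{equation}\label{eq:grid}
\RR_{N'}((\e_{t_i})_\sharp\ppi')\ge\int c(1-\theta_i)\rho_p(\gamma_p)^{-\frac1{N'}}+c(\theta_i)\rho_s(\gamma_s)^{-\frac1{N'}}\,\d\ppi',
\end{equation}
where $\theta_i=\frac{t_i-p}{s-p}$ and $c(\theta)=\theta^{1-\frac1{N'}}\Big(\frac{\sn(\theta(s-p))}{\sn(s-p)}\Big)^{\frac1{N'}}$.
\end{proposition}

\begin{proof}
By homogeneity we may assume that $\ppi$ has mass one. We construct random geodesics $\gamma^i\in G_I$, with $\gamma^i_s$ distributed as $\rho_s\mm$, and random variables $W_i>0$ such that
\begin{equation}\label{eq:W}
\E[W_i;\gamma^i_{t_i}\in A]\le\nn_{t_i}(A)\qquad\text{for all Borel sets }A.
\end{equation}
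Let $\gamma^0$ have law $\ppi$, and let $W_0=(w_p/\rho_p)(\gamma^0_p)$.

For $0<i<n$, apply Proposition \ref{prop:sel} to the law of $\gamma^{i-1}$ and the times $t_{i-1}<t_i<s$. Take $Y_{t_{i-1}}(x)=\E[W_{i-1}\,|\,\gamma^{i-1}_{t_{i-1}}=x]$ and $Y_s=1/\rho_s$, which is allowed because $w_s=1$. Draw a geodesic from the resulting plan, conditioned to pass through $\gamma^{i-1}_{t_{i-1}}$ at time $t_{i-1}$ and otherwise independently of all previous choices. Let $\gamma^i$ follow $\gamma^{i-1}$ up to time $t_{i-1}$ and this new geodesic afterwards. With the coefficients $\alpha_i,\beta_i$ from \eqref{eq:ab}, put
\[
W_i=\alpha_iW_{i-1}+\frac{\beta_i}{\rho_s(\gamma^i_s)}.
\]
Then \eqref{eq:W} follows from Proposition \ref{prop:sel} and the conditional independence.

Let $\ppi'$ be the law of $\gamma=\gamma^{n-1}$. We have $\gamma_{t_i}=\gamma^i_{t_i}$ for $0\le i<n$. Fix $0<i<n$, and put $\theta=\theta_i$, $a=\frac{\sn(s-t_i)}{\sn(s-p)}$ and $b=\frac{\sn(t_i-p)}{\sn(s-p)}$. By the identity stated after \eqref{eq:ab}, there are constants $\lambda_j\ge0$ with sum $1$ such that
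\[
W_i=\sum_{j=1}^i\lambda_j\Big(\frac{a\,w_p(\gamma_p)}{\rho_p(\gamma_p)}+\frac b{\rho_s(\gamma^j_s)}\Big).
\]
By \eqref{eq:W} and $W_i>0$, the law of $\gamma_{t_i}$ is absolutely continuous. So Lemma \ref{lma:ric} applies to $\gamma$ almost surely. Together with the Cauchy--Schwarz inequality it gives
\[
J:=\frac{W_i}{w_{t_i}(\gamma_{t_i})}\ge\sum_j\lambda_j\bigg(\sqrt{\frac{(1-\theta)a}{\rho_p(\gamma_p)}}+\sqrt{\frac{\theta b}{\rho_s(\gamma^j_s)}}\bigg)^2.
\]
By the concavity of $r^{1/N'}$ and of $r^{2/N'}$,
\[
J^{1/N'}\ge c(1-\theta)\rho_p(\gamma_p)^{-1/N'}+c(\theta)\sum_j\lambda_j\rho_s(\gamma^j_s)^{-1/N'}.
\]
All the points $\gamma^j_s$ have the same law. Moreover, \eqref{eq:W} shows that $J$ satisfies the hypothesis of (b) in Section \ref{sec:facts}. Taking expectations proves \eqref{eq:grid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos} for $N=2$]
Split an element of $\gopt(\mu_0,\mu_1)$ into finitely many pieces whose initial and final parts have small diameter, and replace these parts by the transports of Lemma \ref{lma:cont}. Since $\mu_0$ and $\mu_1$ are absolutely continuous, we get $\ppi\in\gopt(\mu_0,\mu_1)$ with $\rho_r\to\rho_0$ in $L^1$ as $r\to0$, and $\rho_r\to\rho_1$ in $L^1$ as $r\to1$.

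Given $\epsilon>0$, choose $s>1-\epsilon$ as above and $p\in\T$ with $p<\epsilon$, such that $\|\rho_p-\rho_0\|_{L^1}$ and $\|\rho_s-\rho_1\|_{L^1}$ are less than $\epsilon$. After discarding from $\ppi$ a mass of at most $3\epsilon$, we may assume two things. First, the marginals at $p$ and $s$ are absolutely continuous. Second, the nonzero lengths lie in finitely many disjoint compact intervals $I\subset(0,\infty)$, on each of which $K\ell^2$ oscillates by less than $\epsilon$.

For each such $I$, apply Proposition \ref{prop:grid} with
\[
k=\min\{\min_{\ell\in I}K\ell^2,\pi^2\}-\epsilon
\]
and a common grid of mesh less than $\epsilon$. The constant geodesics trivially satisfy \eqref{eq:grid} with $k=0$. Geodesics of $G$ with different lengths never meet at a time in $(0,1)$, so the inequalities add up. We obtain a measure $\ppi^\epsilon$ on $G$ that satisfies \eqref{eq:grid} with $k=k(\gamma)\ge\min\{K\ell^2,\pi^2\}-2\epsilon$. Its densities at the times $p$ and $s$ converge in $L^1$ to $\rho_0$ and $\rho_1$ as $\epsilon\to0$.

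Let $\ppi^0$ be a weak limit point of $\ppi^\epsilon$. It belongs to $\gopt(\mu_0,\mu_1)$. Fix $t\in(0,1)$, $N'\ge2$ and $\eta>0$. The coefficient $c(\theta)$ is nondecreasing in $k$, so for small $\epsilon$ we may replace $k$ by the continuous function $\min\{K\ell^2,\pi^2\}-\eta$. Take grid times converging to $t$, and pass to the limit using (a) and (c) of Section \ref{sec:facts}. Then let $\eta\downarrow0$ and use monotone convergence. This gives \eqref{eq:CD} for $\ppi^0$, with $\tau_{K,N'}^{(t)}$ replaced by
\[
t^{1-\frac1{N'}}\big(\sigma_{K,1}^{(t)}\big)^{\frac1{N'}}=t^{1-\frac2{N'}}\big(\tau_{K,2}^{(t)}\big)^{\frac2{N'}},
\]
and similarly for $1-t$. By (d) this coefficient is at least $\tau_{K,N'}^{(t)}$. So $X$ satisfies $\CD(K,2)$.
\end{proof}

\subsection{The case $N<2$}\label{sec:low}

\begin{proof}[Proof of Theorem \ref{thm:pos} for $N<2$]
The space satisfies $\CD^*(K,2)$ locally, and hence $\CD(K,2)$ by the case just proved. It is therefore locally doubling \cite{S2} and supports a local Poincar\'e inequality \cite{RP}.

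By Cheeger's theorem \cite{Ch}, $X$ is covered up to a null set by charts $(U,\phi\colon X\to\R^n)$, with $\phi$ Lipschitz, in which Lipschitz functions are differentiable almost everywhere. Moreover, Lipschitz functions are dense in $W^{1,2}$, and their minimal upper gradients equal their pointwise Lipschitz constants. De Philippis, Marchese and Rindler \cite{DMR} proved that $\phi_\sharp(\mm|_U)\ll\LL_n$. Thus a chart of positive measure has $n\le\dim_HX\le N<2$. A norm on a space of dimension at most one is Euclidean. So $W^{1,2}$ is a Hilbert space, and $X$ is an $\RCD(K,2)$ space.

Such spaces are non branching by Deng's theorem \cite{D}. The local-to-global theorem of Bacher and Sturm \cite[Theorem 5.1]{BS} now shows that $X$ satisfies $\CD^*(K,N)$. For essentially non branching spaces this condition is equivalent to $\CD(K,N)$ \cite{CM,Li}. Finally, by Kitabeppu and Lakzian \cite[Corollary 1.2]{KL}, an $\RCD^*(K,N)$ space with $N<2$ is a point, a circle, a segment, a half-line or a line.
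\end{proof}

Theorem \ref{thm:pos} and Example \ref{ex} together prove Theorem \ref{thm:main}.

\begin{thebibliography}{99}
\bibitem{AKP} L. Ambrosio, B. Kirchheim and A. Pratelli, \emph{Existence of optimal transport maps for crystalline norms}, Duke Math. J. 125 (2004).
\bibitem{BS} K. Bacher and K.-T. Sturm, \emph{Localization and tensorization properties of the curvature-dimension condition for metric measure spaces}, J. Funct. Anal. 259 (2010).
\bibitem{BGMS} M. Beiglb\"ock, M. Goldstern, G. Maresch and W. Schachermayer, \emph{Optimal and better transport plans}, J. Funct. Anal. 256 (2009).
\bibitem{C} F. Cavalletti, \emph{Decomposition of geodesics in the Wasserstein space and the globalization problem}, Geom. Funct. Anal. 24 (2014).
\bibitem{CM} F. Cavalletti and E. Milman, \emph{The globalization theorem for the curvature-dimension condition}, Invent. Math. 226 (2021).
\bibitem{CS} F. Cavalletti and K.-T. Sturm, \emph{Local curvature-dimension condition implies measure-contraction property}, J. Funct. Anal. 262 (2012).
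\bibitem{Ch} J. Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999).
\bibitem{DMR} G. De Philippis, A. Marchese and F. Rindler, \emph{On a conjecture of Cheeger}, in: Measure Theory in Non-Smooth Spaces, De Gruyter, 2017.
\bibitem{D} Q. Deng, \emph{H\"older continuity of tangent cones in $RCD(K,N)$ spaces and applications to nonbranching}, Geom. Topol. 29 (2025).
\bibitem{F} S. Fujishige, \emph{Lexicographically optimal base of a polymatroid with respect to a weight vector}, Math. Oper. Res. 5 (1980).
\bibitem{K} H. G. Kellerer, \emph{Duality theorems for marginal problems}, Z. Wahrsch. Verw. Gebiete 67 (1984).
\bibitem{KL} Y. Kitabeppu and S. Lakzian, \emph{Characterization of low dimensional $RCD^*(K,N)$ spaces}, Anal. Geom. Metr. Spaces 4 (2016).
\bibitem{Li} Z. Li, \emph{The globalization theorem for $CD(K,N)$ on locally finite spaces}, arXiv:2212.07962.
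\bibitem{LV} J. Lott and C. Villani, \emph{Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. 169 (2009).
\bibitem{M1} M. Magnabosco, \emph{Example of an highly branching CD space}, arXiv:2102.00042.
\bibitem{M2} M. Magnabosco, \emph{Examples of $CD(0,N)$ spaces with non-constant dimension}, arXiv:2310.05738.
\bibitem{RP} T. Rajala, \emph{Local Poincar\'e inequalities from stable curvature conditions on metric spaces}, Calc. Var. Partial Differential Equations 44 (2012).
\bibitem{R} T. Rajala, \emph{Failure of the local-to-global property for $CD(K,N)$ spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 16 (2016); arXiv:1305.6436.
\bibitem{S1} K.-T. Sturm, \emph{On the geometry of metric measure spaces. I}, Acta Math. 196 (2006).
\bibitem{S2} K.-T. Sturm, \emph{On the geometry of metric measure spaces. II}, Acta Math. 196 (2006).
\bibitem{V} C. Villani, \emph{Optimal Transport. Old and New}, Springer, 2009.
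\end{thebibliography}

\end{document}
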